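# The optimal integrability given by the Landau–Coulomb entropy dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji proved that, under bounds on mass, energy and entropy, the Landau–Coulomb entropy dissipation satisfies $\int f^3\langle v\rangle^{-5}\lesssim(1+D(f))^3$. We replace $\langle v\rangle^{-5}$ by a larger weight that depends on the height of $f$, and we show that this weight is optimal at every speed and every large height. We then determine all weighted Lebesgue estimates: for $p\ge1$, the bound $\|\langle v\rangle^{-q}f\|_{L^p}\lesssim1+D(f)$ holds if and only if $p\le3$ and $q\ge\max\{\frac52-\frac9{2p},\,6-\frac{13}p\}$. We also remove the additive constant, by measuring the distance to the set of Maxwellians. No moment beyond the energy is used.

## 1. Introduction

### 1.1 Setting

Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_{-q}}=\|\langle v\rangle^{-q}f\|_{L^p}$. Fix $m_0>0$ and $M_0,E_0,H_0$. Let $\mathcal H$ be the set of $f\ge0$ on $\mathbb R^3$ with
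$$
m_0\le\int f\le M_0,\qquad \int f|v|^2\le E_0,\qquad \int f\log f\le H_0. \tag{1.1}
$$
Unless stated otherwise, constants depend only on these four numbers.

For real $u_1,u_2\in H^1_{\rm loc}(\mathbb R^3)$, put
$$
\Gamma(u_1,u_2)(v,w)=(v-w)\times\big(u_2(w)\nabla u_1(v)-u_1(v)\nabla u_2(w)\big).
$$
The Landau–Coulomb entropy dissipation is
$$
D(f)=\frac12\iint\frac{|(v-w)\times(\nabla\log f(v)-\nabla\log f(w))|^2}{|v-w|^3}f(v)f(w)
=2\iint\frac{|\Gamma(\sqrt f,\sqrt f)|^2}{|v-w|^3}.
$$
We take the last expression as the definition when $\sqrt f\in H^1_{\rm loc}$, and set $D(f)=\infty$ otherwise. It vanishes on the Maxwellians $\exp(a+b\cdot v-\beta|v|^2/2)$, $\beta>0$.

We also use the dissipation norm of the linearized Landau operator [DL, G], in the form
$$
|\eta|_v^2=\langle v\rangle^{-3}\big(|\eta|^2+|v\times\eta|^2\big),\qquad
\|u\|_*^2=\int\big(|\nabla u|_v^2+\langle v\rangle^{-1}u^2\big)\,dv .
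$$
The quadratic form $|\cdot|_v^2$ has radial eigenvalue $\langle v\rangle^{-3}$ and a double tangential eigenvalue $\langle v\rangle^{-1}$.

### 1.2 Known results

Desvillettes [D] proved $\|f\|_{L^3_{-3}}\lesssim1+D(f)$ on $\mathcal H$. Ji [J] improved this to
$$
\int f^3\langle v\rangle^{-5}\,dv\lesssim(1+D(f))^3, \tag{1.2}
$$
which is, to our knowledge, the best estimate of this kind. He also showed that $\|f\|_{L^p_{-q}}\lesssim1+D(f)$ forces $p\le3$, and forces $q\ge5/3$ when $p=3$. His proof goes through the bound
$$
\|\sqrt f\|_*^2\lesssim1+D(f); \tag{1.3}
$$
see also [S, GIJV, CDDW]. Interpolating (1.2) with the energy gives
$$
\int f^p\langle v\rangle^{-(7p-11)/2}\,dv\lesssim(1+D(f))^{3(p-1)/2},\qquad1\le p\le3. \tag{1.4}
$$
No better power weight follows from (1.3), as Remark 5.2 shows.

Carrapatoso, Desvillettes and He [CDH] proved an estimate with no additive constant, at the price of a fifth moment. If $f$ has the mass, momentum and energy of the standard Gaussian, then
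$$
\int f\,|\nabla\log f+v|^2\langle v\rangle^{-3}\lesssim D(f)\int f\langle v\rangle^5. \tag{1.5}
$$

Cabrera, Gualdani and Guillen [CGG] showed that the nonlinear Landau diffusion regularizes faster than the Laplacian. Closest to our work, Xu [X] recently proved a mixed Nash inequality and used it to obtain $L^\infty$ bounds for homogeneous solutions. It bounds the $L^{5/3}$ norm of a truncation of $f$ in terms of its mass, two components of its Fisher information, and the dissipation. The principle that collisions among fast particles compensate for the weak radial diffusion is already present there. The case $p=5/3$ of (1.6) below has the same scaling as Xu's inequality, and we do not claim that case of the estimate as new.

### 1.3 New results

For $r\ge1$ and $h\ge0$, define
$$
W(r,h)=\begin{cases}r^{-3},&h\le r^3,\\ r^{-1}h^{-2/3},&r^3\le h\le r^6,\\ r^{-5},&h\ge r^6.\end{cases}
$$
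This function is nonincreasing in $h$, and $W\ge r^{-5}$.

**Theorem 1.** *Let $f\in\mathcal H$ and $\Lambda=1+D(f)<\infty$. Then*
$$
\int f^3\,W\big(\langle v\rangle,f/\Lambda^2\big)\,dv\le C\Lambda^3 .
$$

This contains (1.2). It gains a full factor $\langle v\rangle^2$ wherever $f\le\Lambda^2\langle v\rangle^3$. Ji's weight is needed only where $f\ge\Lambda^2\langle v\rangle^6$.

For the optimality statements we assume that the class is not degenerate:

**(S)** Some Maxwellian $\mu$ satisfies all the inequalities in (1.1) strictly.

**Theorem 2 (optimality of $W$).** *Assume (S). There is $c>0$ such that, for all $R\ge1$ and $h\ge1$, some $f\in\mathcal H$ with $D(f)\le1$ satisfies*
$$
\big|\{v\in B_1(Re_1):\ ch\le f(v)\le h/c\}\big|\ge\frac{c}{R^2h+h^3W(R,h)}.
$$

By Theorem 1 and the energy bound, the reverse inequality holds, with another constant, for every $f\in\mathcal H$ with $D(f)\le1$. So the largest possible size of each such level set is determined up to a constant.

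**Theorem 3 (all weighted Lebesgue estimates).** *Let*
$$
k(p)=\max\Big\{\frac{5p-9}2,\ 6p-13\Big\}.
$$
*For $1\le p\le3$ and $f\in\mathcal H$,*
$$
\int f^p\langle v\rangle^{-k(p)}\,dv\le C\,(1+D(f))^{3(p-1)/2}. \tag{1.6}
$$
*Conversely, assume (S), and let $p\ge1$, $k\in\mathbb R$, $\alpha\ge0$. If $\int f^p\langle v\rangle^{-k}\le C(1+D(f))^\alpha$ on $\mathcal H$, then $p\le3$, $k\ge k(p)$ and $\alpha\ge3(p-1)/2$.*

Taking $k=pq$ and $\alpha=p$ gives the equivalence stated in the abstract. The two branches of $k(p)$ meet at $p=17/7$. The weight exponent improves on (1.4) by $\min\{p-1,\frac52(3-p)\}$, which is positive for every $1<p<3$. For example,
$$
\|f\|_{L^{9/5}}\lesssim(1+D(f))^{2/3},\qquad\int f^2\langle v\rangle^{-1/2}\lesssim(1+D(f))^{3/2}.
$$
In these two cases, (1.4) gives only $L^{11/7}$ and the weight $\langle v\rangle^{-3/2}$.

Our last result has no additive constant. In it, $L^{3,1}\subsetneq L^3$ is the Lorentz space with norm $\int_0^\infty t^{-2/3}F^*(t)\,dt$, where $F^*$ is the decreasing rearrangement of $|F|$.

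**Theorem 4.** *Let $f\in\mathcal H$ with $D(f)<\infty$. There is a Maxwellian $M=\exp(a+b\cdot v-\beta|v|^2/2)$, with $|a|+|b|+|\log\beta|\le C$, such that $\phi=(\sqrt f-\sqrt M)^2$ satisfies*
$$
\|\langle v\rangle^{-5/3}\phi\|_{L^{3,1}}+\|\sqrt f-\sqrt M\|_*^2+\int f\,\Big|\nabla\log\frac fM\Big|_v^2\,dv\le C\,D(f). \tag{1.7}
$$
*If $D(f)>0$, then also*
$$
\int\phi^3\,W\big(\langle v\rangle,\phi/D(f)^2\big)\,dv\le C\,D(f)^3. \tag{1.8}
$$

Estimate (1.7) implies both (1.2) and (1.5); see Remark 4.2. In general, $M$ cannot be the Maxwellian with the same moments as $f$; see Remark 5.2.

### 1.4 Method

The functions that saturate (1.4) under the bound (1.3) are bumps flattened in the radial direction. Such a bump is far from Maxwellian, so it dissipates entropy by colliding with itself. We capture this effect in a local inequality with absolute constants (Lemma 3.2). That inequality controls traces on spheres, and on spheres only the better, tangential part of (1.3) is needed. A Morrey-type iteration and Hedberg's maximal function argument [H] complete the proof.

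## 2. An anisotropic Sobolev inequality

In Sections 2 and 3 all constants are absolute. The first lemma is the Lorentz version of the embedding in [J]. As there, we freeze the coefficients on unit cells.

**Lemma 2.1.** *For $u\in H^1_{\rm loc}$, we have $\|\langle v\rangle^{-5/3}u^2\|_{L^{3,1}}\lesssim\|u\|_*^2$. In particular, $\int u^6\langle v\rangle^{-5}\lesssim\|u\|_*^6$.*

*Proof.* The Sobolev–Lorentz inequality [P] states that $\|U^2\|_{L^{3,1}}=\|U\|_{L^{6,2}}^2\lesssim\|\nabla U\|_2^2$ for $U\in H^1(\mathbb R^3)$. By a linear change of variables,
$$
(\det A)^{1/3}\|U^2\|_{L^{3,1}}\lesssim\int A\nabla U\cdot\nabla U
$$
for every constant positive definite symmetric matrix $A$. The form $|\cdot|_n^2$ has determinant $\langle n\rangle^{-5}$.

Choose smooth functions $\chi_n=\chi_0(\cdot-n)$, $n\in\mathbb Z^3$, supported in $B_2(n)$, with $\sum\chi_n^2=1$. For $v\in B_2(n)$ we have $\langle v\rangle\approx\langle n\rangle$ and $|\eta|_n^2\approx|\eta|_v^2\le\langle v\rangle^{-1}|\eta|^2$. Therefore
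$$
\|\langle v\rangle^{-5/3}u^2\|_{L^{3,1}}\lesssim\sum_n\langle n\rangle^{-5/3}\|(\chi_nu)^2\|_{L^{3,1}}\lesssim\sum_n\int|\nabla(\chi_nu)|_n^2\lesssim\|u\|_*^2.\qquad\square
$$

## 3. The nonlinear inequality

For real $u\in H^1_{\rm loc}$, not necessarily of one sign, set
$$
\mathcal E(u)=\iint_{|v-w|\le1}\frac{|\Gamma(u,u)|^2}{|v-w|^3}\,dv\,dw,\qquad N(x,\ell)=\int_{B_\ell(x)}u^2 .
$$

**Proposition 3.1.** *If $0<\Lambda<\infty$ and $\|u\|_*^2+\mathcal E(u)\le\Lambda$, then*
$$
\int u^6\,W(\langle v\rangle,u^2/\Lambda^2)\,dv\lesssim\Lambda^3.
$$

We fix such $u$ and $\Lambda$ for the rest of this section.

### 3.1 A local estimate

**Lemma 3.2.** *Let $x\in\mathbb R^3$ and $0<\ell\le1/4$. Let $\chi$ be a Lipschitz function with $1_{B_\ell(x)}\le\chi\le1_{B_{2\ell}(x)}$ and $|\nabla\chi|\le1/\ell$. Put $U=\chi u$. There is a line $L$ such that $\rho=\operatorname{dist}(\cdot,L)$ satisfies*
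$$
\int|\nabla(\rho\,U^2)|\lesssim N(x,2\ell)+\Lambda^{1/2}\ell^{3/2}.
$$

*Proof.* Write $N=N(x,2\ell)$ and $z=v-w$. We have
$$
\Gamma(U,U)=\chi(v)\chi(w)\Gamma(u,u)+u(v)u(w)\Gamma(\chi,\chi).
$$
Both terms vanish a.e. outside $B_{2\ell}(x)\times B_{2\ell}(x)$. On that set, $|z|\le4\ell\le1$ and $|\Gamma(\chi,\chi)|\le8$. Hence
$$
\iint|\Gamma(U,U)|^2\le128\,(\ell^3\Lambda+N^2). \tag{3.1}
$$

Define
$$
J=\iint U(w)^2\,|z\times\nabla U(v)|^2\,dv\,dw,\qquad P_{ij}(z)=|z|^2\delta_{ij}-z_iz_j .
$$
Then $\sum_{i,j}\partial_{v_i}\partial_{w_j}P_{ij}(v-w)=6$. We expand the square and integrate by parts, as in the classical computation for Maxwell molecules (cf. [DV]):
$$
\iint|\Gamma(U,U)|^2=2J-\frac12\sum_{i,j}\iint P_{ij}(z)\,\partial_i(U^2)(v)\,\partial_j(U^2)(w)=2J-3\|U\|_2^4 .
$$
This is justified because $U^2\in W^{1,1}$ has compact support. With (3.1), it gives $J\lesssim\ell^3\Lambda+N^2$.

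Let $L$ minimize $\int\operatorname{dist}(w,L)^2U(w)^2\,dw$ among all lines. A minimizer exists: it is a principal axis of inertia of $U^2$, or any line if $U=0$. Whenever $\nabla U(v)\ne0$,
$$
|z\times\nabla U(v)|=|\nabla U(v)|\,\operatorname{dist}\big(w,\ v+\mathbb R\nabla U(v)\big).
$$
Integrating first in $w$, we obtain $J\ge\|\rho U\|_2^2\|\nabla U\|_2^2$. Since $|\nabla\rho|\le1$,
$$
\int|\nabla(\rho U^2)|\le\|U\|_2^2+2\|\rho U\|_2\|\nabla U\|_2\le N+2\sqrt J.\qquad\square
$$

### 3.2 A pointwise estimate

Let $S_r=\{|v|=r\}$. Let $\nabla_T$ be the gradient tangential to these spheres, so that $|\nabla_Tu|=|v\times\nabla u|/|v|$. For $x\in S_r$ and $t\le2r$, the cap $S_r\cap B_t(x)$ has area $\pi t^2$. For $|v|\ge1$, define
$$
g(v)=\sup_{0<t\le1}\frac1{\pi t^2}\int_{S_{|v|}\cap B_t(v)}|\nabla_Tu|\,dS .
$$
The Hardy–Littlewood maximal theorem holds on $L^2(S_r)$, with a constant independent of $r$ by scaling. Also, $\langle v\rangle^{-1}|\nabla_Tu|^2\le2|\nabla u|_v^2$ for $|v|\ge1$. Hence
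$$
\int_{|v|\ge1}g^2\langle v\rangle^{-1}\,dv\lesssim\Lambda. \tag{3.2}
$$

**Lemma 3.3.** *For a.e. $v$ with $|v|\ge1$, and all $0<\ell\le1$,*
$$
u(v)^2\lesssim\ell^2g(v)^2+\ell^{-3}N(v,\ell)+\Lambda^{1/2}\ell^{-3/2}. \tag{3.3}
$$

*Proof.* Take smooth $u_n\to u$ in $H^1_{\rm loc}$. Along a subsequence, $u_n\to u$ in $H^1(S_r)$ for a.e. $r$. Fix such an $r\ge1$, a point $x\in S_r$ and a scale $\ell\le1/4$. Let $\Delta=S_r\cap B_\ell(x)$, and take $\chi,U,\rho$ from Lemma 3.2.

For compactly supported Lipschitz $F$ and $|\omega|=1$, we have $r^2|F(r\omega)|\le\int_r^\infty|\nabla F(t\omega)|\,t^2dt$. Thus $\int_{S_r}|F|\,dS\le\int|\nabla F|$. Apply this to $F=\rho\chi^2u_n^2$ and let $n\to\infty$. By Lemma 3.2,
$$
\int_\Delta\rho\,u^2\,dS\lesssim N(x,2\ell)+\Lambda^{1/2}\ell^{3/2}. \tag{3.4}
$$

For $0<\tau<1$, the set $B_\ell(x)\cap\{\rho<\tau\ell\}$ is covered by $C/\tau$ balls of radius $2\tau\ell$. Each of them meets $S_r$ in a set of area at most $\pi(4\tau\ell)^2$. So for a small absolute $\tau$, the set $\Sigma=\Delta\cap\{\rho\ge\tau\ell\}$ has area at least $\pi\ell^2/2$. By (3.4) and Jensen's inequality, the mean $u_\Sigma$ of $u$ over $\Sigma$ satisfies
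$$
u_\Sigma^2\lesssim\ell^{-3}N(x,2\ell)+\Lambda^{1/2}\ell^{-3/2}. \tag{3.5}
$$

We now use [GT, Lemma 7.16]. It states that if $\Omega\subset\mathbb R^2$ is bounded and convex, $\Omega'\subset\Omega$ has positive measure, and $F\in W^{1,1}(\Omega)$, then
$$
|F(y)-F_{\Omega'}|\le\frac{(\operatorname{diam}\Omega)^2}{2|\Omega'|}\int_\Omega\frac{|\nabla F(y')|}{|y-y'|}\,dy'\qquad\text{for a.e. }y\in\Omega.
$$
The azimuthal equal-area projection centred at $x$ maps $\Delta$ onto a disc and preserves means. It is bi-Lipschitz with absolute constants, because $\ell\le r/4$. Hence, for a.e. $v\in\Delta$,
$$
|u(v)-u_\Sigma|\lesssim\int_\Delta\frac{|\nabla_Tu(w)|}{|v-w|}\,dS(w)\lesssim\ell\,g(v).
$$
The last step follows by splitting the integral into dyadic annuli around $v$.

Combine this with (3.5) and the inclusion $B_{2\ell}(x)\subset B_{3\ell}(v)$. We obtain (3.3), with $N(v,3\ell)$ in place of $N(v,\ell)$, for a.e. $v\in\Delta$.

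For each dyadic $\ell\le1/4$, finitely many caps cover $S_r$. So this inequality holds for a.e. $v\in S_r$ at all dyadic scales $\ell\le1/4$ simultaneously. For arbitrary $\ell\in(0,1]$, use the dyadic scale lying in $(\ell/8,\ell/4]$. $\square$

### 3.3 A Morrey estimate

**Lemma 3.4.** *For $|x|\ge2$ and $0<\ell\le1$,*
$$
N(x,\ell)\lesssim\omega(\ell):=\langle x\rangle\Lambda\ell^2+\Lambda^{1/2}\ell^{3/2}.
$$

*Proof.* By (3.2) and $\|u\|_*^2\le\Lambda$, we have $\int_{B_1(x)}(g^2+u^2)\lesssim\langle x\rangle\Lambda$.

Let $0<\theta\le1/2$. Integrate (3.3), at scale $\ell/2$, over $v\in B_{\theta\ell}(x)$. For these $v$ we have $N(v,\ell/2)\le N(x,\ell)$. Therefore
$$
N(x,\theta\ell)\le C_0\big(\theta^3N(x,\ell)+\omega(\ell)\big),
$$
where $C_0\ge1$ is independent of $\theta$.

Take $\theta=1/(2C_0)$ and put $a_j=N(x,\theta^j)/\omega(\theta^j)$. Since $\omega(\theta\ell)\ge\theta^2\omega(\ell)$,
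$$
a_{j+1}\le\tfrac12a_j+C_0\theta^{-2},\qquad a_0\lesssim1.
$$
So the sequence $(a_j)$ is bounded by an absolute constant. Intermediate scales follow from the monotonicity of $N(x,\cdot)$. $\square$

### 3.4 Proof of Proposition 3.1

Put $\phi=u^2$. By Lemmas 3.3 and 3.4, for a.e. $v$ with $|v|\ge2$ and all $0<\ell\le1$,
$$
\phi(v)\le C_1\big(\ell^2g(v)^2+\langle v\rangle\Lambda\ell^{-1}+\Lambda^{1/2}\ell^{-3/2}\big). \tag{3.6}
$$
At such a point with $\phi(v)>0$, choose
$$
\ell=\max\Big\{\frac{4C_1\langle v\rangle\Lambda}{\phi},\ \Big(\frac{4C_1\Lambda^{1/2}}{\phi}\Big)^{2/3}\Big\}.
$$
If $\ell\le1$, the last two terms of (3.6) contribute at most $\phi/2$, so $\phi/\ell^2\le2C_1g^2$. If $\ell>1$, then $\phi/\ell^2\le\phi$. In both cases,
$$
\min\big\{\phi^3\langle v\rangle^{-2}\Lambda^{-2},\ \phi^{7/3}\Lambda^{-2/3}\big\}\lesssim g^2+\phi .
$$
Multiply by $\Lambda^2\langle v\rangle^{-1}$, integrate, and use (3.2):
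$$
\int_{|v|\ge2}\phi^3\min\big\{\langle v\rangle^{-3},\ \langle v\rangle^{-1}(\phi/\Lambda^2)^{-2/3}\big\}\,dv\lesssim\Lambda^3 .
$$
Finally, $W(r,h)\le\min\{r^{-3},r^{-1}h^{-2/3}\}+r^{-5}$, and $W(\langle v\rangle,\cdot)\lesssim\langle v\rangle^{-5}$ for $|v|\le2$. The remaining terms are therefore bounded by $C\int\phi^3\langle v\rangle^{-5}$, which is $\lesssim\Lambda^3$ by Lemma 2.1. $\square$

## 4. Proofs of Theorems 1 and 4

Let $f\in\mathcal H$ with $D=D(f)<\infty$, and put $s=\sqrt f$. Let $\xi$ be an everywhere finite Borel function equal a.e. to $2\nabla s/s$ on $\{s>0\}$, and to $0$ elsewhere. Since $\nabla s=0$ a.e. on $\{s=0\}$, we have $2\nabla s=s\xi$ and $\nabla f=f\xi$.

It is standard that (1.1) bounds $\int f\log_+f$. Hence $\int_Af\le t|A|+C/\log t$ for every measurable set $A$ and every $t>1$. Together with the energy bound, this gives constants $R_0\ge1$ and $d_0>0$ such that
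$$
\int_{B_{R_0}}f\ge\frac{m_0}2,\qquad\int_{B_{R_0}\cap\{\operatorname{dist}(\cdot,L)\ge d_0\}}f\ge\frac{m_0}4\quad\text{for every line }L. \tag{4.1}
$$

As in [DV, D, CDH], we recover $\xi$ from the cross products appearing in $D$. We evaluate them at three well-chosen points, instead of taking moments.

**Lemma 4.1.** *There are $\beta\in\mathbb R$ and $b\in\mathbb R^3$ such that, with $X(v)=\beta v-b$ and $\eta=\xi+X$,*
$$
\int f|\eta|_v^2\lesssim D,\qquad|\beta|+|b|\lesssim1+\sqrt D. \tag{4.2}
$$
*Moreover, (1.3) holds.*

*Proof.* **Choice of three points.** Let $Q(v,w)=|(v-w)\times(\xi(v)-\xi(w))|^2$. Consider the triples $(w_1,w_2,w_3)$ of points of $B_{R_0}$ such that $|w_2-w_1|\ge d_0$ and $w_3$ lies at distance at least $d_0$ from the line through $w_1$ and $w_2$. By (4.1), they form a set of $f^{\otimes3}$-measure at least $(m_0/4)^3$.

For $w\in B_{R_0}$ we have $|v-w|\lesssim\langle v\rangle$. Averaging over this set therefore gives a triple with
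$$
\sum_i\int f(v)\langle v\rangle^{-3}Q(v,w_i)\,dv+\sum_{i<j}Q(w_i,w_j)\lesssim D. \tag{4.3}
$$
Put $e=w_2-w_1$ and $e'=w_3-w_1$. Then $d_0\le|e|,|e'|\le2R_0$ and $|e\times e'|\ge d_0^2$.

**Choice of $\beta$ and $b$.** By (4.3), there are real numbers $\beta,\beta'$ with
$$
\xi(w_2)-\xi(w_1)=-\beta e+O(\sqrt D),\qquad\xi(w_3)-\xi(w_1)=-\beta'e'+O(\sqrt D).
$$
It follows that
$$
(w_2-w_3)\times(\xi(w_2)-\xi(w_3))=(\beta'-\beta)\,e\times e'+O(\sqrt D).
$$
So $|\beta-\beta'|\lesssim\sqrt D$, again by (4.3). With $b=\xi(w_1)+\beta w_1$, we get $|\eta(w_i)|\lesssim\sqrt D$ for $i=1,2,3$.

**The first bound in (4.2).** Replacing $\xi$ by $\eta$ does not change $Q$. Thus
$$
|(v-w_i)\times\eta(v)|^2\le2Q(v,w_i)+C\langle v\rangle^2D. \tag{4.4}
$$
For any vector $y\neq0$, splitting $e$ and $e'$ along $y$ and $y^\perp$ gives
$$
|e\times e'|\,|y|\le2R_0\big(|e\times y|+|e'\times y|\big).
$$
The vectors $e$ and $e'$ are differences of the vectors $v-w_i$. Also, $|v\times y|\le|(v-w_1)\times y|+R_0|y|$. Hence
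$$
|y|^2+|v\times y|^2\lesssim\sum_i|(v-w_i)\times y|^2 .
$$
Take $y=\eta(v)$, use (4.4), and integrate against $f\langle v\rangle^{-3}$. By (4.3), this gives $\int f|\eta|_v^2\lesssim D$.

**The second bound in (4.2).** For every smooth, compactly supported vector field $Y$,
$$
\int f\,X\cdot Y=\int f\operatorname{div}Y+\int f\,\eta\cdot Y. \tag{4.5}
$$
Fix a smooth $\zeta$ with $1_{B_1}\le\zeta\le1_{B_2}$, and write $\zeta_T=\zeta(\cdot/T)$. Take $Y=\zeta_{R_0}X$. The right side of (4.5) is then $\lesssim(|\beta|+|b|)(1+\sqrt D)$.

The left side is $\gtrsim(|\beta|+|b|)^2$. Indeed, if $|b|\ge2R_0|\beta|$, then $|X|\ge|b|/2$ on $B_{R_0}$. Otherwise $|X|=|\beta||v-b/\beta|$, and we apply (4.1) to a line through $b/\beta$. This proves (4.2).

**Proof of (1.3).** Since $v\times X=-v\times b$,
$$
|X|_v^2\lesssim(|\beta|+|b|)^2\langle v\rangle^{-1}. \tag{4.6}
$$
Now integrate $4|\nabla s|_v^2\le2f|\eta|_v^2+2f|X|_v^2$. $\square$

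**Proof of Theorem 1.** By Lemma 4.1 and $\mathcal E(s)\le D/2$, we have $\|s\|_*^2+\mathcal E(s)\le C\Lambda$ for some $C\ge1$. Apply Proposition 3.1 to $u=s$, with $C\Lambda$ in place of $\Lambda$. The result follows because $W$ is nonincreasing in its second argument. $\square$

**Proof of Theorem 4.** Let $\varepsilon_0\in(0,1]$ be a small constant, to be fixed in Steps 2 and 3.

*Step 1: the case $D\ge\varepsilon_0$.* Take $M=e^{-|v|^2/2}$. Then (1.7) follows from (1.3), Lemma 2.1 and $1+D\lesssim D$.

In Steps 2 and 3 we assume $D<\varepsilon_0$, and take $\beta,b$ from Lemma 4.1. In particular, $|\beta|+|b|\lesssim1$.

*Step 2: a lower bound on $\beta$.* Let $T\ge R_0$, and let $\bar v\in B_{2T}$ be the barycentre of $\zeta_Tf$. Use (4.5) with $Y=\zeta_T(v)(v-\bar v)$. Since $|\nabla\zeta_T\cdot(v-\bar v)|\le C1_{\{|v|\ge T\}}$,
$$
\beta\int\zeta_Tf\,|v-\bar v|^2\ge\tfrac32m_0-CE_0T^{-2}-C_T\sqrt D .
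$$
Choose $T$ large and then $\varepsilon_0$ small, so that the right side is at least $m_0$. Since $\int\zeta_Tf|v-\bar v|^2\le\int\zeta_Tf|v|^2\le E_0$, we get $\beta\ge m_0/E_0$.

*Step 3: proof of (1.7).* Put
$$
\psi=\exp(b\cdot v/2-\beta|v|^2/4),\qquad Z=\langle v\rangle^{-3}v.
$$
Then $\operatorname{div}Z=3\langle v\rangle^{-5}$. By the bounds on $\beta$ and $b$, there is a constant $T'\ge R_0$ such that
$$
Z\cdot X-\operatorname{div}Z\ge c\langle v\rangle^{-1}-C1_{B_{T'}}. \tag{4.7}
$$
Let $\lambda>0$ be the mean of $s/\psi$ over $B_{T'}$. Set $M=\lambda^2\psi^2$ and $u=s-\lambda\psi$.

We have $\nabla(s/\psi)=s\eta/(2\psi)$, and $\psi\approx1$ on $B_{T'}$. Poincaré's inequality and (4.2) give
$$
\int_{B_{T'}}u^2\lesssim D. \tag{4.8}
$$
Since $m_0/2\le\int_{B_{T'}}s^2\le M_0$, this shows that $\lambda\approx1$, after decreasing $\varepsilon_0$ if necessary. So the parameters of $M$ are bounded as claimed.

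Next, $2\nabla u+Xu=s\eta$. Take the scalar product with $uZ$ and integrate by parts. This is legitimate because $\|u\|_*<\infty$ implies $u^2Z\in W^{1,1}(\mathbb R^3)$. Using $|Z|\le\langle v\rangle^{-2}$, we obtain
$$
\int u^2(Z\cdot X-\operatorname{div}Z)=\int us\,\eta\cdot Z\le\Big(\int u^2\langle v\rangle^{-1}\Big)^{1/2}\Big(\int f|\eta|_v^2\Big)^{1/2}.
$$
With (4.2), (4.7) and (4.8), this gives $\int u^2\langle v\rangle^{-1}\lesssim D$. The identity $2\nabla u=s\eta-Xu$ and (4.6) then give $\|u\|_*^2\lesssim D$. Since $\nabla\log(f/M)=\eta$ on $\{f>0\}$, estimate (1.7) follows from (4.2) and Lemma 2.1.

*Step 4: proof of (1.8).* In either case, let $\sigma=\sqrt M$ and $u=s-\sigma$. Since $\Gamma(\sigma,\sigma)=0$,
$$
\Gamma(u,u)=\Gamma(s,s)-\Gamma(u,\sigma)-\Gamma(\sigma,u).
$$
We have $|\Gamma(\sigma,u)(v,w)|=|\Gamma(u,\sigma)(w,v)|$, and
$$
\frac{|\Gamma(u,\sigma)|^2}{|v-w|^3}\le\frac{2}{|v-w|}\big(\sigma(w)^2|\nabla u(v)|^2+|\nabla\sigma(w)|^2u(v)^2\big).
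$$
The uniform Gaussian decay of $\sigma$ gives
$$
\int_{|w-v|\le1}\frac{\sigma(w)^2+|\nabla\sigma(w)|^2}{|v-w|}\,dw\lesssim\langle v\rangle^{-3}.
$$
Hence $\mathcal E(u)\lesssim D+\|u\|_*^2\lesssim D$. Proposition 3.1 with $\Lambda=CD$, and the monotonicity of $W$, give (1.8). $\square$

**Remark 4.2.** Since $f\le2\phi+2M$, estimate (1.7) gives $\|\langle v\rangle^{-5/3}f\|_{L^{3,1}}\lesssim1+D$. This sharpens (1.2) on the Lorentz scale.

Estimate (1.7) also implies (1.5). By Cauchy–Schwarz,
$$
\int|f-M|\langle v\rangle^2\lesssim\Big(D\int f\langle v\rangle^5\Big)^{1/2}.
$$
The parameters $\beta,b$ of a Maxwellian are smooth functions of its mass, momentum and energy, and here these range over a compact set. So if $f$ has the moments of the standard Gaussian, then $|\beta-1|^2+|b|^2\lesssim D\int f\langle v\rangle^5$. Together with (1.7), this gives (1.5).

## 5. Examples and proof of Theorem 2

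Assume (S). Constants may now depend on $\mu$. Ji [J] tested his inequality on a bump at distance $R$ with aspect ratio $R$. We use Gaussian bumps and let the aspect ratio $K$ vary.

Take parameters
$$
R\ge1,\qquad1\le K\le R,\qquad0<\delta\le1,\qquad\varepsilon>0,
$$
and put $h=\varepsilon K/\delta^3$. Write $v=Re_1+y$, and let a prime denote the component orthogonal to $e_1$. Define
$$
G(v)=(2\pi)^{-3/2}\,h\,\exp\Big(-\frac{K^2y_1^2+|y'|^2}{2\delta^2}\Big).
$$
This function has mass $\varepsilon$. It is comparable to $h$ on the ellipsoid
$$
\mathcal O=\{K^2y_1^2+|y'|^2<\delta^2\}\subset B_1(Re_1),\qquad|\mathcal O|\approx\delta^3/K=\varepsilon/h .
$$

**Lemma 5.1.** *There is $\kappa\in(0,1]$, independent of the parameters, with the following property. If $\varepsilon R^2\le1$ and $\varepsilon\log h\le3$, then $f=\mu+\kappa G$ belongs to $\mathcal H$, and*
$$
2D(f)\le\frac{\varepsilon}{R\delta^2}+\frac{\varepsilon^2(K^2-1)}{\delta^3}. \tag{5.1}
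$$

*Proof.* The bump adds at most $C\kappa$ to the mass and to the energy. By convexity of $t\log t$, it adds at most
$$
\int\kappa G\,(1+\log f)\le\kappa\varepsilon\big(1+\log(\|\mu\|_\infty+h)\big)\le C\kappa
$$
to the entropy. So $f\in\mathcal H$ when $\kappa$ is small.

Put $z=v-w$ and $F=f(v)f(w)$. Then
$$
D(f)=\frac12\iint\frac{|z\times(\nabla_v-\nabla_w)F|^2}{|z|^3F}.
$$
This expression is convex and $1$-homogeneous in $F$, hence subadditive. Since $D(\mu)=0$, we get $D(f)\le\kappa I+\kappa^2D(G)$, where
$$
I=\iint G(v)\mu(w)\frac{|z\times(\nabla\log G(v)-\nabla\log\mu(w))|^2}{|z|^3}.
$$
Here $\nabla\log G=-\delta^{-2}(K^2y_1e_1+y')$ and $|\nabla\log\mu(w)|\lesssim\langle w\rangle$.

*The term $D(G)$.* Under the probability measure $\varepsilon^{-2}G\otimes G$, the vector $z$ is a centred Gaussian with covariance $2\delta^2\operatorname{diag}(K^{-2},1,1)$. Thus
$$
D(G)=\frac{\varepsilon^2(K^2-1)^2}{2\delta^4}\,\mathbb E\frac{z_1^2|z'|^2}{|z|^3}\le\frac{\varepsilon^2(K^2-1)^2}{2\delta^4}\,\mathbb E z_1^2\ \mathbb E\frac1{|z'|}\lesssim\frac{\varepsilon^2(K^2-1)}{\delta^3}.
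$$

*The term $I$.* The fraction in the integrand is at most a constant times
$$
\frac{K^4y_1^2}{\delta^4}\,\frac{|z'|^2}{|z|^3}+\Big(\frac{|y'|^2}{\delta^4}+\langle w\rangle^2\Big)\frac1{|z|}.
$$
We use the elementary bounds
$$
\frac{|z'|^2}{|z|^3}\lesssim\frac{\langle z'\rangle^2}{\langle z\rangle^3}\Big(1+\frac1{|z|}\Big),\qquad\frac1{|z|}\lesssim\frac1{\langle z\rangle}\Big(1+\frac1{|z|}\Big).
$$
Since $z=Re_1+y-w$, we also have $\langle z\rangle^{-1}\lesssim\langle y\rangle\langle w\rangle/R$ and $\langle z'\rangle\lesssim\langle y\rangle\langle w\rangle$. Moreover, $\int\mu(w)\langle w\rangle^5(1+|z|^{-1})\,dw$ is bounded uniformly in $v$. Therefore
$$
I\lesssim\int G\,\langle y\rangle^5\Big(\frac{K^4y_1^2}{\delta^4R^3}+\frac{|y'|^2}{\delta^4R}+\frac1R\Big)dv\lesssim\varepsilon\Big(\frac{K^2}{\delta^2R^3}+\frac1{\delta^2R}\Big)\lesssim\frac\varepsilon{R\delta^2}.
$$
Taking $\kappa$ small gives (5.1). $\square$

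**Proof of Theorem 2.** Given $R,h\ge1$, we choose parameters such that $\varepsilon K/\delta^3=h$ and
$$
\varepsilon R^2\le1,\qquad\varepsilon\le h^{-4/5},\qquad\frac\varepsilon{R\delta^2}\le1,\qquad\frac{\varepsilon^2(K^2-1)}{\delta^3}\le1. \tag{5.2}
$$
Lemma 5.1 then gives $f\in\mathcal H$ with $D(f)\le1$. Since $\mu\lesssim1\le h$, we have $f\approx h$ on $\mathcal O$. It remains to choose the parameters and compute $|\mathcal O|$.

*Case $h\le R^{5/2}$.* Take $K=1$, $\varepsilon=R^{-2}$ and $\delta=(R^2h)^{-1/3}$. Then $\varepsilon/(R\delta^2)=R^{-5/3}h^{2/3}\le1$, and the other conditions in (5.2) are immediate. We get $|\mathcal O|\approx1/(R^2h)$.

*Case $h\ge R^{5/2}$.* Take
$$
K=\min\{R,\max\{1,h^{1/3}/R\}\},\qquad\delta=\frac{RK}h,\qquad\varepsilon=R\delta^2=\frac{R^3K^2}{h^2}.
$$
Then $\delta\le1$ and $\varepsilon/(R\delta^2)=1$. We check the other conditions in (5.2).

- If $K=1$, then $\varepsilon R^2=R^5/h^2\le1$ and $\varepsilon\le h^{6/5-2}=h^{-4/5}$. The last quantity in (5.2) is zero.
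- If $K>1$, then $R\le RK\le h^{1/3}$. So $\varepsilon\le h^{-1}$ and $\varepsilon R^2\le1$. The last quantity in (5.2) is at most $(RK)^3/h\le1$.

Finally, $W(R,h)=R^{-3}K^{-2}$, so $|\mathcal O|\approx\varepsilon/h=1/(h^3W(R,h))$. $\square$

**Remark 5.2.** Two other choices of parameters justify claims made in the introduction.

(a) Take $K=R$, $\varepsilon=R^{-2}$ and $\delta=R^{-3/2}$, so that $h=R^{7/2}$. The computation of $I$ also gives $\int G|\nabla\log G|_v^2\lesssim\varepsilon/(R\delta^2)=1$. Hence $\|\sqrt f\|_*\lesssim1$, while $\int_{\mathcal O}f^p\gtrsim R^{(7p-11)/2}$. So (1.1) and (1.3) alone cannot improve the weight in (1.4).

(b) Take $K=\delta=1$ and $\varepsilon=R^{-2}$, and let $R\to\infty$. Then $D(f)\to0$, and $f\to\mu$ in $L^1(\langle v\rangle dv)$. However, $\int f|v|^2\to\int\mu|v|^2+\kappa$. The Maxwellian with the moments of $f$ therefore converges to a Maxwellian other than $\mu$, and it cannot serve as $M$ in Theorem 4.

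## 6. Proof of Theorem 3

**The estimate.** We may assume $\Lambda=1+D(f)<\infty$, since the case $p=1$ is just the bound on mass and energy. Let $A=\{f\le\Lambda^2\langle v\rangle^3\}$. For $h\ge r^3$ we have $W(r,h)\ge r^{-1}h^{-2/3}$. Theorem 1 therefore gives
$$
\int_Af^3\langle v\rangle^{-3}\lesssim\Lambda^3,\qquad\int_{A^c}f^{7/3}\langle v\rangle^{-1}\lesssim\Lambda^{5/3},\qquad\int f^3\langle v\rangle^{-5}\lesssim\Lambda^3. \tag{6.1}
$$

On $A$, Hölder's inequality with $t=(p-1)/2$ gives
$$
\int_Af^p\langle v\rangle^{-(5p-9)/2}\le\Big(\int_Af^3\langle v\rangle^{-3}\Big)^t\Big(\int f\langle v\rangle^2\Big)^{1-t}\lesssim\Lambda^{3(p-1)/2}.
$$

On $A^c$, suppose first that $p\le7/3$. Then $f^p\le f^{7/3}(\Lambda^2\langle v\rangle^3)^{p-7/3}$, so
$$
\int_{A^c}f^p\langle v\rangle^{-(3p-6)}\lesssim\Lambda^{2p-3}.
$$
Here $3p-6\le(5p-9)/2\le k(p)$.

If $7/3\le p\le3$, apply Hölder's inequality to the last two bounds in (6.1), with $t=(3p-7)/2$:
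$$
\int_{A^c}f^p\langle v\rangle^{-(6p-13)}\lesssim\Lambda^{5(1-t)/3+3t}=\Lambda^{2p-3}.
$$
Since $\Lambda\ge1$ and $2p-3\le3(p-1)/2$, these estimates prove (1.6).

**Necessity.** Suppose that $\int f^p\langle v\rangle^{-k}\le C(1+D(f))^\alpha$ on $\mathcal H$. Constants may now depend on $p,k,\alpha$. Testing with the functions of Theorem 2 gives
$$
h^pR^{-k}\lesssim R^2h+h^3W(R,h)\qquad\text{for all }R,h\ge1.
$$

- Taking $R=1$ and $h\to\infty$ gives $p\le3$.
- Taking $h=R^{5/2}$ gives $R^{5p/2-k}\lesssim R^{9/2}$. Hence $k\ge(5p-9)/2$.
- Taking $h=R^6$ gives $R^{6p-k}\lesssim R^{13}$. Hence $k\ge6p-13$.

For the exponent $\alpha$, use Lemma 5.1 with $R=K=1$ and $\varepsilon=1/\log(1/\delta)$, and let $\delta\to0$. Then $\varepsilon\log h\le3$ and $D(f)\le\delta^{-2}$, while
$$
\int f^p\langle v\rangle^{-k}\gtrsim h^p\delta^3=\delta^{-3(p-1)}\big(\log(1/\delta)\big)^{-p}.
$$
Hence $2\alpha\ge3(p-1)$. $\square$
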